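\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[margin=3cm]{geometry}
\setlist{topsep=0.5ex,itemsep=0.3ex}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\DeclareMathOperator{\tw}{tw}
\newcommand{\indeg}{\Delta^-}
\newcommand{\defn}[1]{\emph{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bf Embedding Planar Graphs into\\ Sparse Products of Treewidth 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every planar graph is contained in $(\vec H_1\boxslash\vec H_2)\boxtimes K_c$, where $\boxslash$ denotes the directed product, $c$ is an absolute constant, and $\vec H_1,\vec H_2$ are acyclic digraphs with treewidth at most $2$ and maximum indegree at most $2$. This proves a conjecture of Hendrey, Wood and Yip [arXiv:2508.11402], who settled the case of planar graphs with treewidth $3$. The conjecture asks only for bounded indegree. In our theorem, neither the treewidth nor the indegree of either factor can be lowered, whatever the value of $c$. The proof represents the graph by touching regular heptagons, and obtains the two factors by cutting the plane along curves at alternating scales.
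\end{abstract}

\section{Introduction}

A product structure theorem places every graph of a complicated class inside a product of a few tree-like graphs. We say that $G$ is \defn{contained} in $H$ if $G$ is isomorphic to a subgraph of $H$, and we write $\tw(G)$ for the treewidth of $G$. The \defn{strong product} $H_1\boxtimes H_2$ has vertex set $V(H_1)\times V(H_2)$, with two distinct vertices adjacent when they are equal or adjacent in each coordinate. The subject began with the following theorem of Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood.

\begin{thm}[\cite{DJMMUW}]\label{thm:pgpst}
Every planar graph is contained in $H\boxtimes P\boxtimes K_3$, where $\tw(H)\leq3$ and $P$ is a path.
\end{thm}

Answering a question of Liu, Norin and Wood~\cite{LNW}, Distel, Hendrey, Karol, Wood and Yip showed that the treewidth can be shared evenly between the factors, and that their bound is tight.

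\begin{thm}[\cite{DHKWY}]\label{thm:222}
Every planar graph is contained in $H_1\boxtimes H_2\boxtimes K_2$, where $\tw(H_1),\tw(H_2)\leq2$. On the other hand, for every $c$ there is a planar graph that is not contained in $H\boxtimes T\boxtimes K_c$ for any tree $T$ and any graph $H$ with $\tw(H)\leq2$.
\end{thm}

The product in Theorem~\ref{thm:222} can contain huge complete bipartite graphs, so it forgets that planar graphs are sparse. Directed products repair this defect.

\subsection{Directed Products}

For a digraph $\vec H$, let $H$ be its underlying graph and let $\indeg(\vec H)$ be its maximum indegree. The \defn{directed product} $\vec H_1\boxslash\vec H_2$ is the undirected graph on $V(H_1)\times V(H_2)$ in which two distinct vertices are adjacent if they can be named $(x_1,x_2)$ and $(y_1,y_2)$ so that, for each $i\in\{1,2\}$, either $x_i=y_i$ or $\overrightarrow{x_iy_i}$ is an arc of $\vec H_i$. It is a subgraph of $H_1\boxtimes H_2$. If both factors have maximum indegree at most $d$, then it has an orientation with maximum indegree at most $d^2+2d$.

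Liu, Norin and Wood~\cite{LNW} embedded every proper minor-closed class into directed products whose factors have bounded treewidth and bounded indegree. Hendrey, Wood and Yip~\cite{HWY} studied how small the factors can be. They showed that for graphs of simple treewidth $k$, both parameters can be taken to be $k-1$. Their case $k=3$ reads as follows.

\begin{thm}[\cite{HWY}]\label{thm:hwy}
Every planar graph of treewidth at most $3$ is contained in $\vec H_1\boxslash\vec H_2$, where $\tw(H_i)\leq2$ and $\indeg(\vec H_i)\leq2$ for $i\in\{1,2\}$.
\end{thm}

They conjectured a common extension of Theorems~\ref{thm:222} and~\ref{thm:hwy}, up to constants.

\begin{conj}[\cite{HWY}]\label{conj}
For some constants $c$ and $d$, every planar graph is contained in $(\vec H_1\boxslash\vec H_2)\boxtimes K_c$, where $\tw(H_i)\leq2$ and $\indeg(\vec H_i)\leq d$ for $i\in\{1,2\}$.
\end{conj}

\subsection{Main Results}

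We prove Conjecture~\ref{conj} with $d=2$.

\begin{thm}\label{thm:main}
There is a constant $c$ such that every planar graph is contained in $(\vec H_1\boxslash\vec H_2)\boxtimes K_c$ for some acyclic digraphs $\vec H_1,\vec H_2$ with $\tw(H_i)\leq2$ and $\indeg(\vec H_i)\leq2$ for $i\in\{1,2\}$.
\end{thm}

Thus the treewidth hypothesis in Theorem~\ref{thm:hwy} can be dropped at the price of a factor $K_c$. Our constant $c$ is very large, and we do not know whether $c=1$ is possible. The other four constants are optimal, and we obtain the full list of feasible treewidths.

\begin{cor}\label{cor:all}
Let $p\geq q\geq0$ be integers. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item For some $c$ and $d$, every planar graph is contained in $(\vec H_1\boxslash\vec H_2)\boxtimes K_c$, where $\tw(H_1)\leq p$, $\tw(H_2)\leq q$ and $\indeg(\vec H_1),\indeg(\vec H_2)\leq d$.
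\item Either $q\geq2$, or $q=1$ and $p\geq3$.
\end{enumerate}
Moreover, Theorem~\ref{thm:main} fails for every $c$ if one of the indegree bounds is lowered to $1$.
\end{cor}

\subsection{The Method}

We represent the vertices by touching homothetic regular heptagons. This shape has two useful features: three heptagons cannot meet at a point, and two can be close only near a corner. We then draw closed curves at a rapidly decreasing sequence of scales, and colour the scales alternately $1$ and $2$. The curves of colour $i$ cut the graph into ever smaller pieces, and each cut receives a label, which is a vertex of $\vec H_i$. A piece bordered by at most two labels gets a new label, while a piece bordered by three reuses the youngest. Treewidth $2$ is then automatic. The work is to show that few vertices share both of their labels.

Several ingredients come from elsewhere. The representation is an application of Schramm's Convex Packing Theorem~\cite{Schramm}, in the manner of the triangle and pentagon representations in~\cite{GLP,FSS}. Nederlof, Pilipczuk and W\k{e}grzycki~\cite{NPW} processed a packing in order of size to study colouring numbers. Coloured covers at geometrically decreasing scales are used by Buyalo and Schroeder~\cite{BS} to embed hyperbolic spaces into products of trees. The labelling is a variant of the chordal partitions of Reed and Seymour~\cite{RS}, and reusing a label to avoid a $K_4$ is also the idea behind Theorem~\ref{thm:hwy}.

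\textbf{Outline of the paper.} Section~\ref{s:prelim} sets up the heptagon representation, and Section~\ref{s:curves} constructs the curves. Section~\ref{s:factors} defines the two factors. Section~\ref{s:cells} bounds the clique factor and completes the proof of Theorem~\ref{thm:main}. Section~\ref{s:opt} proves Corollary~\ref{cor:all} and states two open problems.

\section{Preliminaries}\label{s:prelim}

Let $B(z,s)$ be the closed disc with centre $z$ and radius $s$. Fix a closed regular heptagon with no horizontal or vertical side. From now on, a \defn{heptagon} is an image of it under a map $x\mapsto ax+b$ with $a>0$. The \defn{size} $|P|$ of a heptagon $P$ is its diameter. Its sides are longer than $0.44|P|$, and its inradius exceeds $|P|/4$. A \defn{packing} is a finite family of heptagons with pairwise disjoint interiors.

\begin{lem}\label{lem:hept}
The following hold in every packing, for all $s,R>0$.
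\begin{enumerate}[label=(\alph*)]
\item For distinct heptagons $P,Q$ there is a corner $p$ of $P$ or $Q$, independent of $s$, such that if $B(z,s)$ meets both $P$ and $Q$ then $|z-p|\leq10s$.
\item A disc of radius $s$ meets at most two heptagons of size at least $150s$.
\item If $x\in P$ and $|P|\geq s$, then $P\cap B(x,s)$ contains a disc of radius $s/4$. Hence a disc of radius $Rs$ meets at most $16(R+1)^2$ heptagons of size at least $s$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take a unit vector $\nu$ with $\langle x,\nu\rangle\leq\langle y,\nu\rangle$ for all $x\in P$ and $y\in Q$. The outer normals of the sides of $P$ and the inner normals of the sides of $Q$ are fourteen directions spaced $\pi/7$ apart. So, after possibly exchanging $P$ with $Q$ and $\nu$ with $-\nu$, the vector $\nu$ makes an angle of at least $\pi/14$ with the outer normal of every side of $P$. Let $p$ be the corner of $P$ maximising $\langle\cdot,\nu\rangle$. For $x\in P\cap B(z,s)$ and $y\in Q\cap B(z,s)$,
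\[
\sin(\pi/14)\,|p-x|\leq\langle p-x,\nu\rangle\leq\langle y-x,\nu\rangle\leq2s.
\]
Thus $|p-x|\leq9s$.

(b) If $x\in P$ and $|P|\geq150s$, then $B(x,30s)$ does not meet two non-adjacent sides of $P$. So $P$ contains a sector with apex $x$, radius $30s$ and angle $5\pi/7$. Three such sectors have total area $\frac{15}{14}\pi(30s)^2>\pi(31s)^2$, so they do not fit in a disc of radius $31s$.

(c) Shrink $P$ towards $x$ until it has size $s$, and then compare areas.
\end{proof}

We use the following result; see also its statement in~\cite{FSS}.

\begin{thm}[Convex Packing Theorem {\cite[Section~8]{Schramm}}]\label{thm:schramm}
Let $G$ be a plane triangulation, and let $J$ be a simple closed curve divided by three points into three arcs, one for each outer vertex of $G$. Prescribe a convex body for each inner vertex. Then each inner vertex can be assigned either a point or a positive homothet of its body, lying in the closed region bounded by $J$, so that no assigned set meets the interior of another, and the sets assigned to adjacent vertices intersect.
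\end{thm}

\begin{lem}\label{lem:rep}
For every planar triangulation $G$ with at least four vertices there is a packing $(P_v:v\in V(G))$ such that distinct vertices $u,v$ are adjacent if and only if $P_u\cap P_v\neq\emptyset$. Moreover, the vertices whose heptagons meet a given polygonal arc induce a connected (or empty) subgraph of $G$.
\end{lem}

\begin{proof}
Take two touching heptagons, and slide a third around one of them until it touches both. Assign these to the outer vertices. By Lemma~\ref{lem:hept}(a,b) they touch in three distinct points, so they surround a region whose boundary consists of one arc from each. Apply Theorem~\ref{thm:schramm} to this region.

Suppose some vertex is assigned a point $p$. Let $S$ be the component containing it in the subgraph induced by the vertices that are assigned points. All of $S$ is assigned $p$. Since $G$ is $3$-connected and $S$ contains no outer vertex, $S$ has at least three neighbours. Their heptagons all contain $p$, contrary to Lemma~\ref{lem:hept}(b). So we have a packing.

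Joining centres to contact points gives a plane drawing of the contact graph. This graph contains the triangulation $G$, so it equals $G$. If two heptagons meet the closure of the same component of the complement of the packing, then an edge between them can be added to the drawing, so they are already adjacent. Hence any two heptagons met consecutively along an arc are adjacent.
\end{proof}

\section{A System of Curves}\label{s:curves}

This section is purely geometric. Only the statement of the next proposition is used later.

\begin{prop}\label{prop:curves}
There is a constant $\Gamma\geq100$ with the following property, where $\rho_j:=\Gamma^{-40j}$ for $j\in\mathbb Z$. For every packing in $B(0,\frac12)$ and every integer $n\geq0$, there is a finite family of simple closed polygonal \defn{curves}, each with a \defn{level} $\ell(\gamma)\in\{0,\dots,n\}$ and a \defn{size} $|\gamma|:=\rho_{\ell(\gamma)}$, that satisfies the conditions below. An \defn{object} is a curve or a heptagon of the packing.
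\begin{enumerate}[label=\textbf{\upshape(C\arabic*):},leftmargin=4em]
\item Each curve $\gamma$ has diameter at most $|\gamma|$. For each $z\in B(0,\frac12)$ and each level $j$, the disc $B(z,\rho_j/\Gamma)$ lies inside some curve of level $j$.
\item For each level $j$, a disc of radius $\rho_j$ meets at most $\Gamma$ curves of level at most $j$.
\item Two points of a curve at distance $s$ are joined by a subarc of diameter at most $\Gamma s$.
\item A disc of radius $s$ that is not contained in the interior of a heptagon meets at most two objects of size at least $\Gamma s$.
\item If a heptagon $P$ and a curve $\gamma$ are disjoint and at distance $s$, then $\min\{|P|,|\gamma|\}\leq\Gamma s$.
\item For distinct curves $\gamma,\gamma'$, at most $\Gamma$ heptagons $P$ with $|P|\leq\min\{|\gamma|,|\gamma'|\}$ are within distance $2|P|$ of both $\gamma$ and $\gamma'$.
\end{enumerate}
\end{prop}

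Conditions (C2)--(C5) come from putting the curves in general position at every scale. For (C6) we steer each crossing into a heptagon as soon as one is within reach.

\begin{proof}
We choose a small absolute constant $\eta>0$, then a sufficiently large constant $\lambda\geq10^6/\eta$, and set $\Gamma:=\lambda^3$. Constants hidden by $O(\cdot)$ are independent of $\eta$ and $\lambda$. Let $r_k:=\lambda^{-k}/10$, and call a heptagon \defn{$k$-large} if its size is at least $r_k$. Choose $N\geq120n$ so that every heptagon is $(N-1)$-large.

There are stages $k=0,\dots,N$. Each stage redraws the existing curves and creates new ones. At the end we keep only the curves created at stages $120j$ with $j\leq n$, and give them level $j$. Note that $\rho_j=10r_{120j}$. Every curve is simple and consists of alternately horizontal and vertical \defn{segments}. After stage $k$ the following invariants hold.
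\begin{enumerate}[label=\textbf{(I\arabic*):},leftmargin=4em]
\item Each disc of radius $r_k$ meets $O(1)$ segments.
\item Distinct parallel segments are at distance at least $\eta r_k$.
\item Each segment is at distance at least $\eta r_k$ from each corner of a $k$-large heptagon.
\item Each point lying on two segments is at distance at least $\eta r_k$ from the boundary of each $k$-large heptagon.
\end{enumerate}
A point lying on two segments is a \defn{bend} of one curve or a \defn{crossing} of two curves. By (I2), these points are pairwise at distance at least $\eta r_k$. Also,
\begin{equation}\label{eq:far}
\text{any two disjoint segments are at distance at least }\eta r_k.
\end{equation}
Indeed, the distance between disjoint perpendicular segments is attained at an end of one of them, and that end lies on a segment parallel to the other.

We now describe stage $k$. Write $r:=r_k$, and call the segments from stage $k-1$ \defn{old}. Note that $\eta r_{k-1}\geq10^6r$.

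\smallskip\noindent\textbf{Step 1: targets.} Give each old crossing $q$ a \defn{target} $q^*$, using the first rule that applies.
\begin{enumerate}[label=\textbf{(T\arabic*):},leftmargin=4em]
\item If a $k$-large heptagon meets $B(q,100r)$, choose $q^*\in B(q,101r)$ so that $B(q^*,r/4)$ lies in a heptagon, with $q^*=q$ if possible. This can be done by Lemma~\ref{lem:hept}(c).
\item If a $(k+1)$-large heptagon meets $B(q,50r)$, let $q^*$ be its centre.
\item Otherwise let $q^*:=q$.
\end{enumerate}

\noindent\textbf{Step 2: staircases.} Let $\sigma$ be an old horizontal segment; vertical segments are treated symmetrically. Cut $\sigma$ into intervals with lengths between $2r$ and $10r$ so that, for each crossing $q$ on $\sigma$, the projection of $q^*$ to $\sigma$ is the midpoint of an interval. For each such $q$, move every interval that meets $B(q,1000r)$ vertically to the height of $q^*$. Call all the intervals \defn{treads}, and join consecutive treads by vertical \defn{risers}, possibly of length $0$. Replace $\sigma$ by this staircase. If (T2) was applied to $q$, then the two treads with midpoint $q^*$ are \defn{pinned}.

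\smallskip\noindent\textbf{Step 3: new curves.} For each point of $2r\mathbb Z^2\cap B(0,1)$, create the boundary of the axis-parallel square with that centre and with side length $6r$.

\smallskip\noindent\textbf{Step 4: perturbation.} Each tread, riser and side of a new square lies on a line specified by one coordinate. We change each of these coordinates by at most $r/100$, and extend or trim each segment so that it still ends on its two neighbours.

Whatever the changes are, each staircase stays monotone and within distance $102r$ of its old segment. So two staircases can meet only within distance $150r$ of a common point $q$ of their old segments. There, each staircase is within $r/100$ of a line through $q^*$ (put $q^*:=q$ for a bend), and its risers are at distance at least $r/2$ from $q^*$. Hence the two staircases meet exactly once, within $r/50$ of $q^*$. So the redrawn curves are simple, and their crossings correspond to the old crossings. We regard corresponding crossings as the same crossing.

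A disc of radius $1000r$ meets the staircases of at most two old segments. So it meets $O(1)$ of the present segments, each of length $O(r)$, which gives (I1). It also meets $O(1)$ heptagons that are $k$-large. To obtain (I2)--(I4), we impose the following requirements on all segments, corners and sides that meet a common disc of radius $r$ before the perturbation:
\begin{itemize}
\item the lines of two parallel segments are at distance at least $\eta r$;
\item the line of a segment is at distance at least $\eta r$ from a corner of a $k$-large heptagon;
\item the lines of two perpendicular segments meet at distance at least $\eta r$ from the line of a side of a $k$-large heptagon.
\end{itemize}
Leave the coordinates of the pinned treads unchanged. No requirement involves pinned treads alone, since parallel pinned treads are far apart, and every pinned tread is at distance more than $40r$ from every $k$-large heptagon. Choose the other coordinates one at a time. Each occurs in $O(1)$ requirements. No side of a heptagon is axis-parallel, so each requirement forbids an interval of length $O(\eta r)$ for the last of its coordinates to be chosen. Thus a valid choice exists if $\eta$ is a small enough absolute constant. This completes stage $k$.

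\smallskip
Write $\gamma_k$ for the version after stage $k$ of a final curve $\gamma$. Parametrise the versions so that each point moves by at most $200r_k$ at stage $k$. Corresponding points of $\gamma_k$ and $\gamma$ are then within distance $250r_{k+1}$.

A curve created at stage $k$ stays pointwise within $r_k/10$ of its original square. Each $z\in B(0,\frac12)$ lies inside one of these squares at distance at least $2r_k$ from its boundary. So the final curve has diameter at most $10r_k$ and winds once around $B(z,r_k)$. This proves (C1), and (C2) follows from (I1).

For (C3)--(C5), consider $s>0$ such that some object has size at least $\Gamma s$. Let $k\leq N$ be maximal with $r_{k+1}\geq s$. Either $k=N$ or $s>r_{k+2}$. In both cases, every object of size at least $\Gamma s$ is a $k$-large heptagon or a curve present after stage $k$. Put $\varepsilon:=1000r_{k+1}$, and note that $\varepsilon/(\eta r_k)$ is as small as we like when $\lambda$ is large.

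For (C3), we may assume $|\gamma|\geq\Gamma s$. The two corresponding points of $\gamma_k$ are within distance $\varepsilon$, so by \eqref{eq:far} they lie on equal or consecutive segments. This gives a subarc of $\gamma$ of diameter at most $2s$ if $k=N$, and of diameter $O(\varepsilon)=O(\lambda s)$ otherwise.

For (C4), suppose that $B(z,s)$ meets three such objects. They are not all heptagons, by Lemma~\ref{lem:hept}(b). Two heptagons and a curve contradict Lemma~\ref{lem:hept}(a) and (I3). If two of the objects are curves, then by (I2) and \eqref{eq:far} their versions after stage $k$ cross at a point within $O(\varepsilon)$ of $z$. Now a third curve contradicts (I2). A heptagon contradicts (I4), since $B(z,s)$ meets its boundary.

For (C5), suppose that $|P|,|\gamma|\geq\Gamma s$. Some point $x$ of a segment $\sigma$ of $\gamma_k$ is within $\varepsilon$ of $P$. Since $\gamma$ misses $P$, no point of $\sigma$ lies in $P$ at distance more than $\varepsilon$ from its boundary. So $x$ is within $\varepsilon$ of the boundary of $P$. By (I3) and (I4), the disc $B(x,\eta r_k/4)$ contains no end of $\sigma$ and meets only one side of $P$. This side is not axis-parallel. So moving along $\sigma$ by $\eta r_k/8$ in one of the two directions leads into $P$ to a depth greater than $\varepsilon$, a contradiction.

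It remains to prove (C6). Say a crossing is \defn{buried} at the first stage $k$ at which (T1) is applied to it. At each later stage it is its own target, so it stays in a heptagon at distance at least $r_k/6$ from the boundary. A crossing to which (T2) is applied moves exactly to its target, so it is buried at the next stage.

Let the later of $\gamma,\gamma'$ be created at stage $k_0$. By (I1), these curves have $O(1)$ crossings. Let $P$ be as in (C6), with $r_{k+1}\leq|P|<r_k$. By Lemma~\ref{lem:hept}(c), there are $O(\lambda^2)$ such heptagons with $k\leq k_0$. Now assume $k>k_0$. Both $\gamma_{k-1}$ and $\gamma'_{k-1}$ come within $252r_k$ of $P$, so by \eqref{eq:far} they have a crossing $q$ within $2000r_k$ of $P$. This crossing was not buried before stage $k$, for otherwise $P$ would lie in the interior of another heptagon.

Suppose that (T3) is applied to $q$ at stage $k$. Then within $B(q,10^4r_k)$ the final curves are at distance at most $r_k$ from the two old segments through $q$. So $P$ is within $3r_k$ of both segments, and therefore meets $B(q,10r_k)$. Since $P$ is $(k+1)$-large, (T3) should not have been applied. Hence $q$ is buried at stage $k$ or $k+1$. So each crossing accounts for at most two values of $k$, and for $O(\lambda^2)$ heptagons for each value. The total is $O(\lambda^2)\leq\Gamma$.
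\end{proof}

\section{The Two Factors}\label{s:factors}

It suffices to prove Theorem~\ref{thm:main} for a triangulation $G$ with at least four vertices. Take the packing from Lemma~\ref{lem:rep}, scaled to lie in $B(0,\frac12)$, and identify each vertex with its heptagon. Choose $n$ so that $|v|>\rho_{n-1}$ for every vertex $v$, and apply Proposition~\ref{prop:curves}. We only apply (C4) to discs that meet two vertices or contain a vertex, and such discs satisfy its hypothesis.

Odd integers have \defn{colour} $1$ and even integers have colour $2$. A curve has the colour of its level. Throughout, $i$ is a colour and $i'$ is the other colour.

A curve $\gamma$ is \defn{pinched} if it meets two vertices of size at least $\Gamma^{10}|\gamma|$.

\begin{obs}\label{obs:pinch}
Let $\gamma$ be a pinched curve.
\begin{enumerate}[label=(\alph*)]
\item Exactly two vertices of size at least $\Gamma|\gamma|$ meet $\gamma$. We call them its \defn{parents}.
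\item No curve larger than $\gamma$ comes within distance $\Gamma^9|\gamma|$ of $\gamma$.
\item If $uu'\in E(G)$, neither $u$ nor $u'$ is a parent of $\gamma$, and $u$ meets $\gamma$, then $u'$ meets no curve larger than $\gamma$.
\end{enumerate}
\end{obs}

\begin{proof}
For $q\in\gamma$ and $|\gamma|\leq s\leq\Gamma^9|\gamma|$, the disc $B(q,s)$ meets the two vertices in the definition. By (C4), it meets no other object of size at least $\Gamma s$. The two extreme values of $s$ give (a) and (b). For (c), take $q\in u\cap\gamma$ and $s=\Gamma|\gamma|$. This gives $|u'|<\Gamma^2|\gamma|$, so (b) applies.
\end{proof}

\subsection{Activation Times}

We run a process in which each curve is activated once, and each vertex is activated once in each colour. At time $t=0,\dots,n$, let $i$ be the colour of $t$. First activate every inactive curve of level $t$. Then apply the following rules for as long as possible, using (R3) only when (R1) does not apply. In these rules, $v$ is a vertex that is not yet active in colour $i$.
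\begin{enumerate}[label=\textbf{(R\arabic*):},leftmargin=4em]
\item If $v$ meets an active curve of colour $i$, then activate $v$ in colour $i$, and call that curve the \defn{$i$-carrier} of $v$.
\item If both parents of an inactive pinched curve of colour $i$ are active in colour $i$, then activate that curve.
\item Suppose that $uv\in E(G)$, that $u$ was activated in colour $i$ at time $t$, and that $v$ was activated in colour $i'$ at an earlier time than $u$. This includes the case that $v$ is active in colour $i'$ and $u$ is not. Then activate $v$ in colour $i$, with the same $i$-carrier as $u$. We say that $u$ \defn{pulls} $v$.
\end{enumerate}
Rule (R2) cuts up the narrow wedge between two large vertices in advance. Rule (R3) makes the arcs of the two factors agree in direction.

Let $\tau(\gamma)$ be the time at which $\gamma$ is activated, and let $\tau_i(v)$ be the time at which $v$ is activated in colour $i$. Then $\tau(\gamma)\leq\ell(\gamma)$. Every curve $\gamma$ of colour $i$ that meets $v$ has $\tau_i(v)\leq\tau(\gamma)$, and the $i$-carrier of $v$ is activated at time $\tau_i(v)$. By (C1), a vertex of size greater than $\rho_t$ meets a curve of level $t$. So every vertex is activated in both colours, and a vertex pulled at time $t$ has size at most $\rho_t$.

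\begin{lem}\label{lem:agree}
The ends of each edge of $G$ can be named $u,v$ so that $\tau_1(u)\leq\tau_1(v)$ and $\tau_2(u)\leq\tau_2(v)$.
\end{lem}

\begin{proof}
Otherwise $\tau_i(u)<\tau_i(v)$ and $\tau_{i'}(v)<\tau_{i'}(u)$ for some edge $uv$ and colour $i$. By symmetry we may assume $\tau_{i'}(v)<\tau_i(u)$. Then (R3) activates $v$ at time $\tau_i(u)$, a contradiction.
\end{proof}

The next lemma shows that pulling does not spread far.

\begin{lem}\label{lem:pull}
Suppose that $v_0$ is activated in colour $i$ at time $t$ by (R1), with carrier $\gamma_0$, and that $v_{a-1}$ pulls $v_a$ at time $t$ for $a=1,\dots,k$, where $k\geq1$. Then $\ell(\gamma_0)=t$ and $k\leq2$. Moreover, for $a\geq1$, we have $|v_{a-1}|\leq\Gamma|v_a|$, and $v_a$ meets its $i'$-carrier.
\end{lem}

\begin{proof}
For $a\geq1$, let $\gamma_a$ be the $i'$-carrier of $v_a$. Since $v_a$ was activated in colour $i'$ first, that activation used (R1). So $v_a$ meets $\gamma_a$. Also $\tau(\gamma_a)=\tau_{i'}(v_a)<\min\{t,\tau_{i'}(v_{a-1})\}$. Hence $\gamma_1,\dots,\gamma_k$ are distinct, and $v_{a-1}$ does not meet $\gamma_a$.

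We claim that if $a\geq1$ and $\ell(\gamma_a)\geq t$, then $\gamma_{a-1}$ is not larger than $\gamma_a$. Indeed, $\gamma_a$ was then activated by (R2). The vertex $v_a$ is not a parent of $\gamma_a$, since it was activated after $\gamma_a$. Nor is $v_{a-1}$, since it misses $\gamma_a$. The claim follows from Observation~\ref{obs:pinch}(c).

The curves $\gamma_0$ and $\gamma_1$ have different colours, and $\ell(\gamma_0)\geq t$. So the claim shows that $\gamma_1$ is larger than $\gamma_0$. If $\ell(\gamma_0)>t$, then $\gamma_0$ was activated by (R2) before $v_0$ and $v_1$ were activated in colour $i$. Then neither vertex is a parent of $\gamma_0$, contrary to Observation~\ref{obs:pinch}(c). Thus $\ell(\gamma_0)=t$ and $\ell(\gamma_1)<t$. By the claim and induction, $\ell(\gamma_a)<t$ for all $a\geq1$.

Each of $v_1,\dots,v_k$ has size at most $\rho_t$. If $k\geq3$, then a disc of radius $3\rho_t$ contains $v_1$ and meets $\gamma_1,\gamma_2,\gamma_3$, contrary to (C4). Finally, $v_{a-1}$ is disjoint from $\gamma_a$ and within distance $|v_a|<|\gamma_a|/\Gamma$ of it. So $|v_{a-1}|\leq\Gamma|v_a|$ by (C5).
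\end{proof}

Fix a colour $i$. When only this colour is involved, we write $\tau(v)$ for $\tau_i(v)$ and say `carrier' for `$i$-carrier'. If $v$ is pulled, let $v^\circ$ be the first vertex $v_0$ of the sequence in Lemma~\ref{lem:pull} that ends at $v$. Otherwise let $v^\circ:=v$. In both cases $v$ and $v^\circ$ are joined by a path on which $\tau$ is constant, and
\begin{equation}\label{eq:near}
v^\circ\text{ meets the carrier of }v,\quad\text{and}\quad v^\circ\subseteq B(z,\Gamma^3|v|)\text{ for every }z\in v.
\end{equation}

Say that $v$ \defn{inherits} if its carrier $\gamma$ has $\ell(\gamma)>\tau(v)$. Such a vertex is not pulled, by Lemma~\ref{lem:pull}, so it meets $\gamma$. The curve $\gamma$ was activated by (R2) before $v$ was activated. So $v$ is not a parent of $\gamma$, and $|v|<\Gamma|\gamma|$. We call the parents of $\gamma$ the \defn{parents} of $v$. Both are activated by time $\tau(v)$, and at least one is activated exactly at that time.

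\subsection{Labels}

Keep the colour $i$ fixed. Let $X$ be obtained from $G$ by joining each inheriting vertex $v$ to a parent $u$ with $\tau(u)=\tau(v)$. For each time $t$ of colour $i$, let $X_t$ be the subgraph of $X$ induced by $\{v:\tau(v)\geq t\}$. We identify a subgraph with the union of its heptagons.

\begin{lem}\label{lem:enclose}
Let $\gamma$ be a curve of colour $i$ with $\ell(\gamma)\leq t$ and $\tau(\gamma)<t$. Then each component of $X_t$ lies inside $\gamma$ or outside $\gamma$. Consequently, each component of $X_t$ has diameter at most $\rho_{t-2}$ in the plane.
\end{lem}

\begin{proof}
No vertex of $X_t$ meets $\gamma$, so touching vertices of $X_t$ are on the same side of $\gamma$. Consider an added edge of $X_t$, joining $v$ to a parent. Both ends meet the carrier $\delta$ of $v$, and $\ell(\delta)>\tau(v)\geq\ell(\gamma)$. By Observation~\ref{obs:pinch}(b), $\delta$ misses $\gamma$, so these ends are also on the same side. The last statement is trivial for $t<2$, and otherwise follows by applying (C1) at level $t-2$.
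\end{proof}

We now build $\vec H_i$, whose vertices we call \defn{labels}, together with a map $f_i:V(G)\to V(H_i)$. Go through the times $t$ of colour $i$ in increasing order. A component $Y$ of $X_t$ \defn{sees} the labels of its neighbours in $X-V(Y)$. These neighbours have $\tau<t$, so they are already labelled. They are joined to $Y$ by edges of $G$, since the ends of an added edge have equal times.

For each component $Y$ of $X_t$ that has vertices with $\tau=t$, give all these vertices one label, as follows.
\begin{itemize}
\item If $Y$ sees at most two labels, use a new label, and add an arc to it from each label seen by $Y$. This label is \defn{born} in $Y$ at time $t$.
\item Otherwise use the youngest label seen by $Y$.
\end{itemize}
A component of $X_{t+2}$ contained in $Y$ sees only labels seen by $Y$ and the label just used in $Y$, if any. By induction, every component sees at most three labels, and these are pairwise adjacent in $H_i$. In particular they were born at different times, so the youngest is well defined.

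Each new label is joined to a clique of size at most $2$, by arcs directed towards the new label. Hence
\begin{equation}\label{eq:factor}
\vec H_i\text{ is acyclic},\qquad\tw(H_i)\leq2,\qquad\indeg(\vec H_i)\leq2.
\end{equation}

\begin{lem}\label{lem:labels}
The labelling has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Let $uv\in E(X)$. If $\tau(u)=\tau(v)$ then $f_i(u)=f_i(v)$. If $\tau(u)<\tau(v)$, then $f_i(u)=f_i(v)$ or $\vec H_i$ has an arc from $f_i(u)$ to $f_i(v)$.
\item If a label $x$ is born in $Y$ at time $t$, then $Y$ contains every vertex labelled $x$, and the label of each vertex of $Y$ is born at time $t$ or later.
\item Suppose that $f_i(v)$ is born at time $\beta<\tau(v)$, and let $z\in v$. Then $B(z,\rho_{\tau(v)-2})$ meets two vertices that have different labels and are activated before time $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Y_v$ for the component of $X_{\tau(v)}$ containing $v$.

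(a) In the first case $Y_u=Y_v$. In the second case $Y_v$ sees $f_i(u)$, and $f_i(v)$ is either new or the youngest label in the clique seen by $Y_v$.

(b) We use induction on $\tau(v)$; both statements are clear for vertices with $\tau(v)=t$. Let $\tau(v)>t$. If $v$ is labelled $x$, then $Y_v$ has an earlier neighbour labelled $x$. This neighbour is in $Y$, so $Y_v\subseteq Y$. If $v\in V(Y)$, then $Y_v$ is a proper subgraph of the connected graph $Y$, so it has an earlier neighbour in $Y$. The label of that neighbour is born at time $t$ or later, and $f_i(v)$ is no older.

(c) The component $Y_v$ sees three labels, the youngest being $f_i(v)$. Take two neighbours of $Y_v$ carrying the other two labels. Let $Y\supseteq Y_v$ be the component in which $f_i(v)$ was born. By (b), the two neighbours are not in $Y$, so they are activated before time $\beta$. They touch $Y_v$, which has diameter at most $\rho_{\tau(v)-2}$ by Lemma~\ref{lem:enclose}.
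\end{proof}

\section{Bounding the Clique Factor}\label{s:cells}

We show that the two labels of a vertex cannot both be much older than the level of its smaller carrier. The first three lemmas concern a fixed colour $i$.

A vertex is \defn{$t$-anchored} if its carrier has level at most $t$. The first lemma traces an early vertex back to an anchored one nearby.

\begin{lem}\label{lem:ascent}
Let $s\geq\Gamma^2\rho_{t+1}$, and let $v$ be a vertex with $\tau(v)\leq t$ that meets $B(z,s)$.
\begin{enumerate}[label=(\alph*)]
\item Some $t$-anchored vertex with the same time and label as $v$ meets $B(z,2s)$.
\item If $v$ is not $t$-anchored, then two distinct $t$-anchored vertices meet $B(z,2s)$.
\end{enumerate}
\end{lem}

\begin{proof}
A vertex with $\tau\leq t$ that is not $t$-anchored inherits, and both of its parents have $\tau\leq t$. Start at $v$, and repeatedly move to a parent until a $t$-anchored vertex is reached. The carriers of the unanchored vertices on the way have size at most $\rho_{t+1}$. Their sizes strictly increase, because a parent of $\gamma$ has size at least $\Gamma^{10}|\gamma|$, while an inheriting vertex is less than $\Gamma$ times as large as its carrier. A move from a vertex with carrier $\gamma$ increases the distance to $z$ by at most $(\Gamma+1)|\gamma|$. The total increase is at most $2(\Gamma+1)\rho_{t+1}\leq s$, however the parents are chosen.

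For (a), always move along the edge that was added to $X$, and use Lemma~\ref{lem:labels}(a). For (b), move to an unanchored parent whenever there is one. Both parents of the last unanchored vertex are $t$-anchored.
\end{proof}

The next lemma says that a place where two old labels meet is avoided by the large curves of the other colour.

\begin{lem}\label{lem:corner}
Let $s:=\rho_t/\Gamma^{20}$, and let $z$ be a point of a vertex of size less than $s$. Suppose that $B(z,s)$ meets two vertices that have $\tau_i\leq t$ and different labels under $f_i$. Then $B(z,s)$ meets no curve of colour $i'$ and level at most $t$.
\end{lem}

\begin{proof}
Suppose it meets such a curve $\gamma'$. By (C4), for $s\leq r\leq\Gamma^{19}s$, the disc $B(z,r)$ meets at most one object of size at least $\Gamma r$ besides $\gamma'$.

By Lemma~\ref{lem:ascent}(a), two $t$-anchored vertices $v_1,v_2$ with different labels meet $B(z,2s)$. One of them has size less than $2\Gamma s$. By \eqref{eq:near}, its carrier $\gamma$ meets $B(z,\Gamma^5s)$.

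Now let $\Gamma^5s\leq r\leq\Gamma^{14}s$, and let $v$ be any $t$-anchored vertex meeting $B(z,r)$. This disc meets $\gamma$ and $\gamma'$, so $|v|<\Gamma r$. By \eqref{eq:near}, $v^\circ\subseteq B(z,\Gamma^5r)$, and the carrier of $v$ meets $B(z,\Gamma^5r)$. Therefore the carrier of $v$ is $\gamma$.

In particular, $v_1^\circ$ and $v_2^\circ$ meet $\gamma$ within $B(z,\Gamma^{10}s)$. By (C3), both meet a subarc of $\gamma$ contained in $B(z,\Gamma^{12}s)$. By Lemma~\ref{lem:rep}, they are joined by a path in $G$ all of whose vertices meet this subarc. Each vertex $u$ of the path has $\tau(u)\leq\tau(\gamma)\leq t$. By Lemma~\ref{lem:ascent}(a), $u$ has the same time as some $t$-anchored vertex meeting $B(z,\Gamma^{13}s)$. The carrier of that vertex is $\gamma$, so $\tau(u)=\tau(\gamma)$. Thus $\tau$ is constant on a walk from $v_1$ to $v_2$. By Lemma~\ref{lem:labels}(a), $f_i(v_1)=f_i(v_2)$, a contradiction.
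\end{proof}

The third lemma is the purpose of rule (R2): an old label is not reused deep in a wedge.

\begin{lem}\label{lem:wedge}
Let $m$ be a level of colour $i$. Let $w$ be a vertex with $\tau(w)\geq m+2$ whose label is born before time $m$, and let $z\in w$. Then at most one vertex of size at least $\Gamma^{10}\rho_m$ meets $B(z,\rho_m/\Gamma)$.
\end{lem}

\begin{proof}
Suppose that $u_1,u_2$ are two such vertices. By (C1), $B(z,\rho_m/\Gamma)$ lies inside a curve $\gamma$ of level $m$. Both $u_1$ and $u_2$ are too large to lie inside $\gamma$, so they meet $\gamma$. Thus $\gamma$ is pinched, with parents $u_1,u_2$.

Let $v\notin\{u_1,u_2\}$ be a vertex meeting $B(z,2\Gamma^2\rho_m)$. By (C4), $|v|<2\Gamma^3\rho_m$. By \eqref{eq:near}, the carrier of $v$ meets $B(z,\Gamma^7\rho_m)$, so by (C4) it has level at least $m$. Thus $u_1$ and $u_2$ are the only possible $(m-1)$-anchored vertices meeting $B(z,2\Gamma^2\rho_m)$. By Lemma~\ref{lem:ascent}(a),
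\begin{equation}\label{eq:two}
\text{each vertex with $\tau<m$ that meets $B(z,\rho_m)$ has the time and label of $u_1$ or $u_2$.}
\end{equation}
By Lemma~\ref{lem:labels}(c) applied to $w$, there are two such vertices with different labels. Hence $\tau(u_1),\tau(u_2)<m$, and (R2) gives $\tau(\gamma)<m$.

Let $Y$ be the component of $X_m$ containing $w$. By Lemma~\ref{lem:enclose}, $Y$ lies inside $\gamma$, and so in $B(z,\rho_m)$. By \eqref{eq:two}, $Y$ sees at most two labels. So a new label is born in $Y$ at the first time at which a vertex of $Y$ is activated, and this time is at least $m$. By Lemma~\ref{lem:labels}(b), the label of $w$ is born at time $m$ or later, a contradiction.
\end{proof}

We now combine the two colours.

\begin{lem}\label{lem:young}
Let $w$ be a vertex, and let $j$ be the larger of the levels of its two carriers. Then $f_1(w)$ or $f_2(w)$ is born at time $j-8$ or later.
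\end{lem}

\begin{proof}
Let $i$ be the colour of $j$, and let $\gamma$ be the $i$-carrier of $w$. Suppose that $w$ inherits in colour $i$. Then $\gamma$ is pinched, $w$ meets $\gamma$, and $|w|<\Gamma|\gamma|$. The $i'$-carrier of $w$ is larger than $\gamma$, and by \eqref{eq:near} it comes within distance $\Gamma^4|\gamma|$ of $\gamma$. This contradicts Observation~\ref{obs:pinch}(b). Hence $\tau_i(w)=j$, and $|w|\leq\rho_{j-2}$ by Lemma~\ref{lem:enclose}.

Suppose that both labels of $w$ are born before time $j-8$. Fix $z\in w$, and let
\[
m:=\begin{cases}j-4&\text{if }\tau_{i'}(w)\leq j-4,\\ j-8&\text{otherwise.}\end{cases}
\]
Then $m$ is a level of colour $i$, and both labels of $w$ are born before time $m$.

By Lemma~\ref{lem:labels}(c), the disc $B(z,\rho_{j-2})$ meets two vertices with $\tau_i\leq m-1$ and different labels under $f_i$. Apply Lemma~\ref{lem:corner} with $t=m-1$. Since $m$ has colour $i$, it shows that no curve of colour $i'$ and level at most $m$ meets $B(z,\Gamma^{20}\rho_m)$.

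By \eqref{eq:near}, every vertex that is $m$-anchored in colour $i'$ and meets $B(z,\rho_m/\Gamma)$ therefore has size at least $\Gamma^{10}\rho_m$. By Lemma~\ref{lem:wedge}, applied in colour $i$, there is at most one such vertex. Put $s:=\rho_m/(2\Gamma)$. By Lemma~\ref{lem:ascent}(b), applied in colour $i'$, every vertex with $\tau_{i'}\leq m$ that meets $B(z,s)$ is $m$-anchored. Thus
\begin{equation}\label{eq:one}
\text{at most one vertex with $\tau_{i'}\leq m$ meets $B(z,s)$, and it has size at least $\Gamma^{10}\rho_m$.}
\end{equation}
If $m=j-4$, then $w$ itself contradicts \eqref{eq:one}. Otherwise $m=j-8$ and $\tau_{i'}(w)\geq j-3$. By Lemma~\ref{lem:labels}(c), applied in colour $i'$, two vertices with $\tau_{i'}<m$ meet $B(z,\rho_{j-5})\subseteq B(z,s)$. This also contradicts \eqref{eq:one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The factors satisfy \eqref{eq:factor}. By Lemmas~\ref{lem:agree} and~\ref{lem:labels}(a), the map $v\mapsto(f_1(v),f_2(v))$ sends the ends of each edge of $G$ to equal or adjacent vertices of $\vec H_1\boxslash\vec H_2$. It remains to bound the size of each fibre $F=\{w:f_1(w)=x,\ f_2(w)=y\}$. Below, `bounded' means bounded by a function of the absolute constant $\Gamma$.

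Let $\beta$ be the later of the birth times of $x$ and $y$. By Lemmas~\ref{lem:enclose} and~\ref{lem:labels}(b), all vertices of $F$ lie in a disc $B(z,\rho_{\beta-2})$. By Lemma~\ref{lem:young}, their carriers have level at most $\beta+8$, and by \eqref{eq:near} these carriers meet $B(z,2\Gamma^3\rho_{\beta-2})$. By (C2), a bounded number of curves occur as carriers of vertices in $F$.

By Lemma~\ref{lem:hept}(c), a bounded number of vertices in $F$ have size at least $\rho_{\beta+8}/\Gamma^2$. Let $w$ be any other vertex of $F$. It is pulled in at most one colour. If it is pulled, let $\widehat w$ be a largest vertex of the sequence in Lemma~\ref{lem:pull} that ends at $w$. Otherwise let $\widehat w:=w$. By Lemma~\ref{lem:pull}, $|w|\leq|\widehat w|\leq\Gamma^2|w|<\rho_{\beta+8}$. Moreover, $\widehat w$ is within distance $|\widehat w|$ of $w$, and within distance $2|\widehat w|$ of both carriers of $w$.

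By (C6), each pair of carriers allows at most $\Gamma$ choices of $\widehat w$. By Lemma~\ref{lem:hept}(c), each $\widehat w$ allows a bounded number of choices of $w$. Hence $|F|\leq c$ for an absolute constant $c$. Numbering the vertices within each fibre embeds $G$ in $(\vec H_1\boxslash\vec H_2)\boxtimes K_c$.
\end{proof}

\section{Optimality and Open Problems}\label{s:opt}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
If $q\geq2$, then (1) follows from Theorem~\ref{thm:main}. If $q=1$ and $p\geq3$, apply Theorem~\ref{thm:pgpst}. Orient $H$ with maximum indegree at most $3$, and direct each edge of $P$ both ways. The directed product of these digraphs is $H\boxtimes P$.

Conversely, if $q=0$, then the products in (1) have bounded treewidth, so they do not contain all planar grids. If $q=1$ and $p\leq2$, then (1) contradicts the second part of Theorem~\ref{thm:222}.

Finally, suppose $\indeg(\vec H_2)\leq1$. Then each component of $H_2$ has at most one cycle. On each cycle, identify the pairs of vertices at equal distance from one fixed vertex of the cycle. The result is a forest, so $H_2$ is contained in $T\boxtimes K_2$ for some tree $T$. Hence $(\vec H_1\boxslash\vec H_2)\boxtimes K_c$ is contained in $H_1\boxtimes T\boxtimes K_{2c}$, and the second part of Theorem~\ref{thm:222} applies again.
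\end{proof}

We leave two questions open. The first is whether the factor $K_c$ can be removed from Theorem~\ref{thm:main}, as it can for treewidth $3$ by Theorem~\ref{thm:hwy}. A positive answer would also settle the question of Distel et al.~\cite{DHKWY} of whether $K_2$ can be removed from Theorem~\ref{thm:222}.

The second is whether Theorem~\ref{thm:main} extends to graphs of Euler genus $g$, with $c$ depending on $g$. Our arguments after Section~\ref{s:prelim} are local, so the main obstacle seems to be finding a substitute for the heptagon representation on a surface.

\end{document}
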